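# Extreme Eigenvalues of Polynomials in Wigner Matrices: Beyond the Fourth Moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an arbitrary noncommutative polynomial in $Q$ independent real Wigner matrices whose entries need not have a fourth moment. For atomless entries with regularly varying tails, of any indices, we give an explicit formula for the growth exponent of the operator norm. At the critical tail $t^{-4}$ we prove, for every self-adjoint polynomial, that the outlying eigenvalues converge to a Poisson cluster process, whose clusters are computed in the full Fock space. For tail indices in $(2,4)$ we obtain a Poisson cluster limit and the limit law of the norm under one inequality on the degree and the indices. The inequality holds for every polynomial of degree at most three, and it is sharp for a family of examples.

## 1. Introduction

Haagerup and Thorbjørnsen [14] proved that the norm of a polynomial in independent GUE matrices converges to the norm of the same polynomial in free semicircular operators. Capitaine and Donati-Martin [9] extended this *strong convergence* to a class of non-Gaussian Wigner matrices. Anderson [2] proved it under a finite fourth moment, which by Bai and Yin [4] is necessary for almost sure convergence. A general nonasymptotic approach is due to Brailovskaya and van Handel [8].

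Without a fourth moment, the edge of the spectrum of a single matrix is well understood. For tail index $\alpha<4$ the largest eigenvalues follow the largest entries, as shown by Soshnikov [19] for $\alpha<2$ and by Auffinger, Ben Arous and Péché [3] in general. The case $\alpha=4$ was predicted in [7] and proved by Diaconu [12]; see also [15]. For several matrices, Male [17] found the limits of normalized traces for heavy Wigner matrices. Belinschi, Bercovici and Capitaine [6] found the outliers that deterministic spikes create in a polynomial. To our knowledge, the norm of a general polynomial has not been determined beyond the fourth moment, even in order of magnitude.

This article addresses that problem. The single-matrix argument replaces a matrix by its largest entries, and this fails for polynomials. For example, the largest entries of $X_1$ and $X_2$ lie in different rows, so the replacement turns $X_1X_2+X_2X_1$ into zero. The extreme eigenvalues come from the interaction of a large entry with the many small ones.

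We prove three results. Theorem 3.2 gives the growth exponent of the norm for every polynomial and all tail indices. Theorem 3.3 gives the limit law at the critical tail for every polynomial. Theorem 3.4 gives the limit law below the critical tail under condition (3.3). When (3.3) fails, or some tail index is at most $2$, we obtain the exponent but not a limit law.

The proofs start from an expansion into *graph matrices*. Their norms are known to be governed by vertex separators for light-tailed entries [1] and for sparse Bernoulli entries [16]. We bound them by iterating a matrix Rosenthal inequality, as in [5], but with a different moment for each edge and with the heaviest tails treated first. We exclude cancellations using the decoupling inequality of [11]. For the limit laws we discard all terms in which more than one large entry matters, and identify what remains in the Fock space.

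Section 2 collects the tools that we quote. Section 3 contains the model and the results. Section 4 reduces Theorems 3.2 and 3.4 to five lemmas, and Section 5 gives all the proofs.

## 2. Background

We write $\|\cdot\|$ and $\|\cdot\|_{HS}$ for the operator and Hilbert–Schmidt norms, and $\|z\|_p=(\mathbb E|z|^p)^{1/p}$ for $p>0$. "With high probability" (w.h.p.) means with probability tending to one.

### 2.1 Semicircular operators and a central edge

Let $\mathcal H$ have orthonormal basis $|w,i\rangle$, where $w$ is a finite word in $\{1,\dots,Q\}$ and $i\in\{1,2\}$. Thus $\mathcal H$ consists of two copies of the full Fock space. Put
$$s_q=\ell_q+\ell_q^*,\qquad \ell_q|w,i\rangle=|qw,i\rangle .$$
Then $s=(s_1,\dots,s_Q)$ is a free semicircular family for the state $\tau=\langle\emptyset,1|\cdot|\emptyset,1\rangle$.

Let $\Lambda$ exchange $|\emptyset,1\rangle$ and $|\emptyset,2\rangle$ and annihilate the other basis vectors. The basis vectors are the vertices of two $Q$-ary trees. The operator $s_q$ is the adjacency operator of the edges of type $q$, and $\Lambda$ is that of a *central edge* joining the two roots.

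**Proposition 2.1** (a special case of the strong asymptotic freeness theorem of [8]). *Let $W_1,\dots,W_Q$ be independent real symmetric $n\times n$ matrices with zero diagonal. Suppose the entries of each above the diagonal are i.i.d., centred, of variance $(1+o(1))/n$, and bounded by $Cn^{-\delta}$ for some $\delta>0$. Then for every polynomial $P$, in probability,*
$$\|P(W)\|\to\|P(s)\|,\qquad n^{-1}\operatorname{Tr}P(W)\to\tau(P(s)).$$

By polynomial approximation, if $P$ is self-adjoint then w.h.p. the spectrum of $P(W)$ lies in any given neighbourhood of the spectrum of $P(s)$.

### 2.2 Three inequalities

**Proposition 2.2.** *Let $A_i$ be finitely many deterministic matrices, with dimensions at most a fixed power of $n$. Let $z_i$ be independent copies of a real variable $z$. Let $p>0$, and assume $\mathbb Ez=0$ if $p>1$. Then*
$$\Big(\mathbb E\Big\|\sum z_iA_i\Big\|^p\Big)^{1/p}\le C\log n\,\Big[\|z\|_p\Big(\sum\|A_i\|^p\Big)^{1/p}+\|z\|_2\Big(\Big\|\sum A_iA_i^*\Big\|^{1/2}+\Big\|\sum A_i^*A_i\Big\|^{1/2}\Big)\Big].$$
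*For $p\le2$ the term containing $\|z\|_2$ can be omitted.*

For $p\le1$ this is subadditivity. For $1<p\le2$ it follows from symmetrization and the noncommutative Khintchine inequality. For $p>2$ it is the matrix Rosenthal inequality [10, Appendix], after symmetrization and dilation.

**Proposition 2.3** ([11]). *Let an event $\mathcal A$ depend on independent random elements $B_0,B_1,\dots,B_k$, and let $B_1',\dots,B_k'$ be independent copies. For $J\subset\{1,\dots,k\}$, let $\mathcal A^J$ be the event obtained by using $B_j'$ in place of $B_j$ for $j\in J$. Then $\mathbb P(\mathcal A)^{2^k}\le\mathbb P(\bigcap_J\mathcal A^J)$.*

**Proposition 2.4** ([13]). *If at least $N$ of the real numbers $t_i$ satisfy $|t_i|\ge1$, and $\epsilon_i$ are independent uniform signs, then $\mathbb P(|\sum\epsilon_it_i|\le u)\le Cu/\sqrt N$ for $u\ge1$.*

## 3. Framework

### 3.1 Model

For $1\le q\le Q$ and $i<j$, let $x^q_{ij}=x^q_{ji}$ be independent, with the law of a real variable $x_q$. Put $x^q_{ii}=0$. We call $q$ the *type* of the entry. Define
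$$X_q=n^{-\sigma_q}(x^q_{ij})_{i,j\le n}.$$
We take $\sigma_q=1/2$, except that Theorem 3.2 allows arbitrary real $\sigma_q$. Let $P$ be a noncommutative polynomial of degree $D$, with complex coefficients, in which each of the $Q$ variables occurs.

**Assumptions 3.1.** Each result uses some of the following, for all $q$.

- **(R)** $\mathbb P(|x_q|>t)$ is regularly varying of index $-\alpha_q$, where $0<\alpha_q<\infty$.
- **(V)** $\mathbb Ex_q=0$ and $\mathbb Ex_q^2=1$.
- **(C)** $t^4\,\mathbb P(|x_q|>t)\to c_q\in[0,\infty)$.

A *shape* $G$ has a finite vertex set $V$ with two distinguished vertices $\mathsf l,\mathsf r$, possibly equal, and an edge set $E$. An edge $e$ joins two distinct vertices and has a type $q(e)$ and a multiplicity $m(e)\ge1$. A pair of vertices carries at most one edge of each type. Every vertex other than $\mathsf l,\mathsf r$ lies on an edge. Isomorphic shapes are identified.

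Given functions $f=(f_e)_{e\in E}$, the associated graph matrix is
$$M_G[f]=\sum_{\varphi:V\to[n]\text{ injective}}\ \prod_{e\in E}f_e\big(x^{q(e)}_{\varphi(e)}\big)\ \mathbf e_{\varphi(\mathsf l)}\mathbf e_{\varphi(\mathsf r)}^{T}.$$
Under (R), put $\mu_e=\mathbb Ex_{q(e)}^{m(e)}$ if $m(e)<\alpha_{q(e)}$, and $\mu_e=0$ otherwise. Let $\psi_e(x)=x^{m(e)}-\mu_e$ and $M_G=M_G[\psi]$.

A monomial $X_{q_1}\cdots X_{q_L}$ is a sum over walks $(i_0,\dots,i_L)$. Group the walks according to which indices coincide. Each pattern gives a connected shape $H$, in which $\mathsf l$ and $\mathsf r$ are the first and last vertices and multiplicities count traversals.

Write $x^{m(e)}=\psi_e+\mu_e$ and choose the set $F$ of edges on which the constant $\mu_e\neq0$ is taken. Delete $F$, and then remove the isolated vertices other than $\mathsf l,\mathsf r$. Suppose that $j$ vertices are removed and the shape $G$ remains. The *term* $(H,F)$ then equals
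$$n^{-\sum_t\sigma_{q_t}}\prod_{e\in F}\mu_e\ \prod_{i=0}^{j-1}\big(n-|V(G)|-i\big)\ M_G .$$
Collecting terms gives
$$P(X)=\sum_Gc_G(n)M_G. \tag{3.1}$$
Each $c_G(n)$ is a finite linear combination of powers of $n$. So either $c_G\equiv0$, or $|c_G(n)|\asymp n^{d(G)}$ for some real $d(G)$. The path spelled by a longest monomial of $P$ has $c_G\not\equiv0$.

### 3.2 Results

A set $S\subset V$ is a *separator* if it meets every path from $\mathsf l$ to $\mathsf r$, including the trivial path when $\mathsf l=\mathsf r$. With $\max\emptyset=0$, define
$$w_S(v)=\max_{e:\ v\in e\subset S}\frac{m(e)}{\alpha_{q(e)}},\qquad \beta(G)=\max_{S\text{ separator}}\Big\{\sum_{v\in S}w_S(v)+\frac{|V\setminus S|}2\Big\}. \tag{3.2}$$

**Theorem 3.2.** *Assume (R), and that the $x_q$ have no atoms. Then, in probability,*
$$\frac{\log\|P(X)\|}{\log n}\longrightarrow\beta_*:=\max_{G:\ c_G\not\equiv0}\big(d(G)+\beta(G)\big).$$

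The limit laws are described by the operators
$$P_q(a)=P(s_1,\dots,s_q+a\Lambda,\dots,s_Q)=P(s)+\sum_{m\ge1}a^mK_{q,m}.$$
Each $K_{q,m}$ has finite rank. Changing the sign of the second copy of the Fock space shows that $P_q(a)$ and $P_q(-a)$ are unitarily equivalent, and so are $K_{q,m}$ and $(-1)^mK_{q,m}$.

**Theorem 3.3.** *Assume (V) and (C). Let $\Pi_q$ be independent Poisson processes on $(0,\infty)$ with intensities $2c_qa^{-5}da$.*

*(a) If $P$ is self-adjoint and $\Sigma=\operatorname{spec}P(s)$, the counting measure of the eigenvalues of $P(X)$ converges in law, vaguely on $\mathbb R\setminus\Sigma$, to*
$$\sum_q\sum_{a\in\Pi_q}\ \sum_{\lambda\in\operatorname{spec}P_q(a)\setminus\Sigma}\delta_\lambda .$$
*Eigenvalues are counted with multiplicity.*

*(b) Jointly for any finitely many polynomials,*
$$\|P(X)\|\Rightarrow\max\Big\{\|P(s)\|,\ \sup_{q,\ a\in\Pi_q}\|P_q(a)\|\Big\}.$$

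For $P(X)=X_1$, a point $a>1$ creates the outliers $\pm(a+1/a)$, in agreement with [12].

Now assume (R) and (V), with $\alpha:=\min_q\alpha_q\in(2,4)$. Choose $b_q=b_q(n)$ such that $\binom n2\mathbb P(|x_q|>\sqrt n\,b_q)\to1$. Then
$$b_q=n^{a_q+o(1)},\qquad a_q=\frac2{\alpha_q}-\frac12,\qquad a_*:=\max_qa_q\in\Big(0,\frac12\Big).$$
Let $m_q$ be the degree of $P_q(a)$ in $a$, and put $K_q=K_{q,m_q}$. We shall see that $m_q\ge1$. Put
$$B_n=\max_qb_q^{m_q},\qquad \gamma=\max_qm_qa_q .$$
Thus $B_n=n^{\gamma+o(1)}$ and $\gamma\ge a_*$.

**Theorem 3.4.** *In this setting, suppose that the limits $\theta_q=\lim b_q^{m_q}/B_n$ exist and that*
$$\gamma>(D-1)a_*-\tfrac12 . \tag{3.3}$$
*Let $(\Gamma_{q,k})_{k\ge1}$, $1\le q\le Q$, be independent unit-rate Poisson processes on $(0,\infty)$. If $P$ is self-adjoint, the counting measure of the eigenvalues of $P(X)/B_n$ converges in law, vaguely on $[-\infty,\infty]\setminus\{0\}$, to*
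$$\sum_{q:\ \theta_q>0}\ \sum_{k\ge1}\ \sum_{\lambda\in\operatorname{spec}K_q\setminus\{0\}}\delta_{\theta_q\Gamma_{q,k}^{-m_q/\alpha_q}\lambda},$$
*with multiplicities. Whether or not $P$ is self-adjoint, for $t>0$,*
$$\mathbb P\big(\|P(X)\|\le tB_n\big)\to\exp\Big\{-\sum_q\big(\theta_q\|K_q\|/t\big)^{\alpha_q/m_q}\Big\}.$$

The limits $\theta_q$ exist, for instance, if all tails are asymptotic to multiples of powers, or if all $x_q$ have the same law. The inequality $\gamma\ge a_*$ gives the following.

**Corollary 3.5.** *Condition (3.3) holds for all $\alpha\in(2,4)$ if $D\le3$. For $D\ge4$ it holds whenever $4-4/(D-1)<\alpha<4$.*

**Example 3.6.** Take $X_1X_2+X_2X_1$, with $x_1$ and $x_2$ identically distributed. Here $m_1=m_2=1$, and $K_1=\Lambda s_2+s_2\Lambda$ has nonzero eigenvalues $1,1,-1,-1$. The largest eigenvalue is therefore asymptotically double. Divided by $b_1$, it has the limiting distribution function $\exp(-2t^{-\alpha})$.

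**Remark 3.7.** The threshold in (3.3) cannot be improved in general. Take $X_1^kX_2X_1^k$ with $k\ge2$ and a common atomless law. Since $\tau(s_1^is_2s_1^j)=0$, we have $m_1=k$ and $m_2=1$. So (3.3) reads $\alpha>4k/(k+1)$.

The expansion (3.1) contains a four-vertex shape with two disjoint edges of multiplicity $k$ joined by an edge of type $2$. Its coefficient is a positive multiple of $n^{-k-1/2}$. Taking $S=V$ gives $\beta_*\ge2ka_*-1/2$. This exceeds $\gamma$ when $\alpha<4k/(k+1)$, and then the conclusion of Theorem 3.4 fails.

## 4. Sketch of Proof of Theorems 3.2 and 3.4

The first step is a bound for one graph matrix. We write $\|f_e\|_p$ for $\|f_e(x_{q(e)})\|_p$.

**Lemma 4.1.** *Fix $G$ and numbers $p_e>0$. Suppose that $f_e(x_{q(e)})$ is centred whenever $p_e>1$. The functions may depend on $n$. For $p=\min_e p_e$,*
$$\big(\mathbb E\|M_G[f]\|^p\big)^{1/p}\le C(\log n)^{|E|}\max_{E_0,S}\ \prod_{e\in E_0}\|f_e\|_{p_e}\prod_{e\notin E_0}\|f_e\|_2\ \ n^{\sum_{v\in S}\max_{v\in e\in E_0}1/p_e\,+\,|V\setminus S|/2}.$$
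*Here $E_0\subset E$ contains all edges with $p_e\le2$, and $S$ is a separator containing the ends of the edges in $E_0$. If $E=\emptyset$, any $p$ may be used.*

Take $p_e$ slightly below $\alpha_{q(e)}/m(e)$ and apply Markov's inequality. For every $\varepsilon>0$ this gives
$$\|M_G\|\le n^{\beta(G)+\varepsilon}\quad\text{w.h.p.} \tag{4.1}$$
The second step shows that the leading shapes do not cancel.

**Lemma 4.2.** *Under the assumptions of Theorem 3.2, let $Y$ be the part of (3.1) with $d(G)+\beta(G)=\beta_*$. For every $\varepsilon>0$, w.h.p. $\|Y\|\ge n^{\beta_*-\varepsilon}$.*

Theorem 3.2 follows from (4.1) and Lemma 4.2.

For the rest of this section we work in the setting of Theorem 3.4. An edge is *single* if its multiplicity is one, and *multiple* otherwise. A term $(H,F)$ is *principal* if:

- $H$ is a tree;
- every edge of $F$ has multiplicity two;
- $G$ is connected and has at most one multiple edge.

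For a walk on a tree, the edges of odd multiplicity form the path from $\mathsf l$ to $\mathsf r$. Hence the shape of a principal term is a path of single edges, or a path with one edge of odd multiplicity at least three, or a path with one pendant edge of even multiplicity. We call these shapes principal too.

The *marked* edges of a principal shape are its multiple edge if it has one, and all its edges otherwise. Given a marked edge, number its ends $1,2$. Let $w$ be the word of types read from $\mathsf l$ to the nearer end, and let $i$ be the number of that end. Define $(w',i')$ in the same way from $\mathsf r$. Finally, put $|G|=\sum_em(e)$ and $Y_G=n^{-|G|/2}M_G$.

**Lemma 4.3.** *There are constants $\hat c_G$ such that, for every $\varepsilon>0$, w.h.p.*
$$\Big\|P(X)-\sum_{G\text{ principal}}\hat c_GY_G\Big\|\le n^{(D-1)a_*-1/2+\varepsilon}.$$
*Moreover,*
$$K_{q,m}=\sum\hat c_G\,|w,i\rangle\langle w',i'|. \tag{4.2}$$
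*The sum is over principal shapes, their marked edges of type $q$ and multiplicity $m$, and the two numberings of the ends.*

Different summands of (4.2) are different matrix units. So if $\hat c_G\ne0$, each marked edge of $G$ has $m(e)\le m_{q(e)}$. Also, a longest monomial of $P$ containing the letter $q$ spells a path with $\hat c_G\neq0$. Hence $m_q\ge1$.

Next we isolate one large entry. For a small $\eta>0$ put $T_q=n^{2/\alpha_q-\eta}$, and call $x^q_{uv}$ *large* if $|x^q_{uv}|>T_q$. Let
$$g_q(x)=x\mathbf 1_{|x|\le T_q}-\mathbb E\big[x_q\mathbf 1_{|x_q|\le T_q}\big].$$
For a marked edge $e$, let $Y_{G,e}=n^{-|G|/2}M_G[f]$, where $f_e(x)=x^{m(e)}\mathbf 1_{|x|>T_{q(e)}}$ and $f_{e'}=g_{q(e')}$ on the other edges.

**Lemma 4.4.** *If $\eta$ is small and $\hat c_G\ne0$, then $\big\|Y_G-\sum_{e\text{ marked}}Y_{G,e}\big\|=o_{\mathbb P}(B_n)$.*

The last step finds copies of $\mathcal H$ inside $\mathbb C^n$. For $w=q_1\cdots q_k$, define
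$$\xi_{w,u}=n^{-k/2}\sum_{\substack{i_0,\dots,i_k\text{ distinct}\\ i_k=u}}\ \prod_{t=1}^kg_{q_t}\big(x^{q_t}_{i_{t-1}i_t}\big)\,\mathbf e_{i_0}.$$
Given a principal shape, a marked edge $e$ with numbered ends, and labels $u_1\ne u_2$, define
$$Z=n^{-(|E|-1)/2}\sum_\varphi\prod_{e'\ne e}g_{q(e')}\big(x^{q(e')}_{\varphi(e')}\big)\,\mathbf e_{\varphi(\mathsf l)}\mathbf e_{\varphi(\mathsf r)}^T .$$
The sum is over injective $\varphi$ sending the ends of $e$ to $u_1,u_2$.

**Lemma 4.5.** *There is $c>0$, independent of all sufficiently small $\eta$, such that for words of length at most $D$,*
$$\mathbb E\big|\langle\xi_{w,u},\xi_{w',v}\rangle-\mathbf 1_{w=w',\,u=v}\big|\le Cn^{-c},\qquad \mathbb E\big\|Z-\xi_{w,u_i}\xi_{w',u_{i'}}^T\big\|_{HS}\le Cn^{-c}.$$
*The same bounds hold conditionally on one or two specified entries being large.*

## 5. The Proofs

### 5.1 The growth exponent

**Proof of Lemma 4.1.** We treat the edges in order of increasing $p_e$.

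An intermediate *state* consists of the untreated edges, a set of *pinned* vertices with fixed labels, and two vertex sets $R,C$. Its matrix has rows indexed by the labellings of the unpinned vertices of $R$, and columns indexed by those of $C$. An entry is the sum, over labellings of $V$ consistent with the row, the column and the pinned labels, of the product of the untreated edge variables. Initially nothing is pinned, $R=\{\mathsf l\}$ and $C=\{\mathsf r\}$.

Suppose the next edge $e$ has $k\in\{0,1,2\}$ unpinned ends. The current matrix is $\sum_iz_iA_i$, where $i$ runs over at most $n^k$ labellings of these ends and $z_i$ is the value of $f_e$. Up to zero rows and columns, $A_i$ is the matrix of the state in which $e$ has been treated and its ends are pinned.

If $p_e\le1$, use $\|\sum z_iA_i\|^{p_e}\le\sum|z_i|^{p_e}\|A_i\|^{p_e}$. By injectivity, $z_i$ is independent of $A_i$. So pinning the ends costs a factor $n^{k/p_e}\|f_e\|_{p_e}$ in $L^{p_e}$.

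After these edges have been treated, assign each unused index in $[n]$ independently and uniformly to one of the unpinned vertices. This produces disjoint classes $I_v$. The current matrix is a constant multiple of the average, over assignments, of the matrix restricted to labellings with $\varphi(v)\in I_v$. The remaining exponents exceed one, so by Minkowski's inequality we may fix the classes.

From then on, different edges use disjoint sets of entries. Proposition 2.2, applied conditionally on the $A_i$, bounds the current $L^{p_e}$ norm by $C\log n$ times the largest of three options:

1. Pin the ends of $e$, at cost $n^{k/p_e}\|f_e\|_{p_e}$.
2. Add the ends of $e$ to $C$, at cost $\|f_e\|_2$.
3. Add the ends of $e$ to $R$, at cost $\|f_e\|_2$.

Options 2 and 3 occur only if $p_e>2$. They arise because $\|\sum A_iA_i^*\|^{1/2}$ and $\|\sum A_i^*A_i\|^{1/2}$ are the norms of the horizontal and vertical concatenations of the $A_i$. After every step we bound the $L^{p_e}$ norm by the norm with the next, larger, exponent.

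At the end, let $E_0$ be the set of edges treated by pinning, and let $S$ consist of the pinned vertices together with $R\cap C$. Because of the order of the edges, each pinned vertex $v$ has cost $n^{\max_{v\in e\in E_0}1/p_e}$. Every unpinned vertex lies in $R\cup C$. The final matrix is therefore a tensor product of identity matrices and all-ones vectors, of norm at most $n^{|V\setminus S|/2}$.

Finally, on a path from $\mathsf l\in R$ to $\mathsf r\in C$ that avoids the pinned vertices, every edge lies inside $R$ or inside $C$. Such a path meets $R\cap C$. So $S$ is a separator. ∎

**Proof of Lemma 4.2.** Among the shapes occurring in $Y$, choose $G$ with the most edges and, subject to this, the most vertices. Let $S$ attain $\beta(G)$. Fix disjoint sets $J_v\subset[n]$, $v\in V$, of size $\lfloor n/|V|\rfloor$, and a small $\eta>0$.

*Step 1: labels for $S$.* Go through the edges inside $S$ in decreasing order of $m(e)/\alpha_{q(e)}$. Suppose $e$ has $k\ge1$ unlabelled ends. Letting each such end $v$ range over $J_v$ gives order $n^k$ entries of type $q(e)$. Reveal only which of them exceed
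$$t_e=n^{k/\alpha_{q(e)}-\eta}$$
in modulus. By (R), w.h.p. at least one does. Use the first such entry to label the ends.

For all other edges of $G$, put $t_e=1$ and reveal nothing. Give each still unlabelled $v\in S$ the first label in $J_v$. By the chosen order,
$$\prod_et_e^{m(e)}\ge n^{\sum_{v\in S}w_S(v)-C\eta}. \tag{5.1}$$

Condition on the revealed information. The entries remain independent. Let $I_v$ be the singleton consisting of the chosen label if $v\in S$, and $I_v=J_v$ otherwise. For $e=\{u,v\}$, let $B_e$ be the block of entries of type $q(e)$ between $I_u$ and $I_v$. Each block either is unconditioned or is one entry conditioned to exceed $t_e$ in modulus.

*Step 2: isolating the graph.* Take independent copies $B_e'$ of the blocks. Let $Y^J$ use the copies for $e\in J$, and put $\Delta=\sum_{J\subset E}(-1)^{|J|}Y^J$. Proposition 2.3 gives
$$\mathbb P(\|Y\|\le t)^{2^{|E|}}\le\mathbb P\big(\|\Delta\|\le2^{|E|}t\big).$$
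So it suffices to show that the $I_{\mathsf l}\times I_{\mathsf r}$ submatrix $\Delta_0$ of $\Delta$ has norm at least $n^{\beta_*-C\eta}$ w.h.p.

A labelled shape $G'$ contributes to $\Delta_0$ only if it has an edge in every block. By the choice of $G$, it then has exactly one edge in each block and no others. Sending each of its vertices to the class of its label maps $V(G')$ onto $V$. By the choice of $G$ again, this map is a bijection. So $G'$ differs from $G$ at most in its multiplicities, and
$$\Delta_0=\sum_{\varphi:\ \varphi(v)\in I_v}\Phi(\varphi)\,\mathbf e_{\varphi(\mathsf l)}\mathbf e_{\varphi(\mathsf r)}^T,\qquad \Phi(\varphi)=\sum_{m'}\rho_{m'}\prod_{e\in E}\big(y_e^{m'(e)}-(y_e')^{m'(e)}\big).$$
Here $y_e,y_e'$ are the entries of $B_e,B_e'$ at $\varphi(e)$, and $m'$ runs over boundedly many vectors of positive multiplicities. For $m'=m$ we have $\rho_m=|\mathrm{Aut}(G)|\,c_G(n)$.

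*Step 3: one summand.* View $\Phi(\varphi)$ as a polynomial of bounded degree in the independent variables $y_e/t_e$ and $y_e'/t_e$. One of its coefficients is $\rho_m\prod_et_e^{m(e)}$. The laws of these variables are tight, and their limit points have no atoms. For the conditioned entries this holds because the modulus converges to a Pareto law.

Divide the polynomial by its largest coefficient and pass to a subsequence. The limit is a nonzero polynomial in independent atomless variables, so it is almost surely nonzero. By (5.1), w.h.p.
$$|\Phi(\varphi)|\ge n^{d(G)+\sum_{v\in S}w_S(v)-C\eta}.$$

*Step 4: summing the labels.* Sum over the labels of the vertices outside $S\cup\{\mathsf l,\mathsf r\}$, one vertex at a time. At the vertex $v$, suppose that each of the identically distributed partial sums $\zeta_i$, $i\in I_v$, has modulus at least $t$ w.h.p. Then w.h.p. at least half of them do.

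Choose an edge $e$ at $v$. Exchanging $B_e$ and $B_e'$ on the entries whose $v$-label is $i$ preserves the joint law. It changes the sign of $\zeta_i$ and leaves the other partial sums unchanged. So we may multiply the $\zeta_i$ by independent signs. Proposition 2.4, applied to the real or the imaginary parts, gives $|\sum_i\zeta_i|\ge tn^{1/2-\eta}$ w.h.p.

After all these summations, w.h.p. at least half of the entries of $\Delta_0$ obey the resulting lower bound. Hence, w.h.p.,
$$\|\Delta_0\|_{HS}\ge n^{d(G)+\sum_{v\in S}w_S(v)+|V\setminus S|/2-C\eta}=n^{\beta_*-C\eta}.$$
For each $m'$, the sum defining $\Delta_0$ factorizes over the components of $G-S$. It has rank at most one, because $S$ is a separator whose labels are fixed. So $\Delta_0$ has bounded rank, and $\|\Delta_0\|\ge c\|\Delta_0\|_{HS}$. ∎

### 5.2 Reduction to one large entry

**Proof of Lemma 4.3.** Consider a term $(H,F)$ of length $L\ge1$ with $j$ removed vertices. By (V), all edges of $F$ are multiple. For a separator $S$ of $G$ and $v\in S$, let $m_v$ be the largest multiplicity of an edge of $G$ at $v$ inside $S$. By (4.1), the exponent of the term is at most the maximum over $S$ of
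$$\mathcal E(\alpha)=j-\frac L2+\sum_{v\in S}\frac{m_v}\alpha+\frac{|V(G)\setminus S|}2 .$$
For fixed $(H,F,S)$ this expression is affine in $1/\alpha$, so
$$\mathcal E(\alpha)=(1-2a_*)\,\mathcal E(4)+2a_*\,\mathcal E(2).$$
We show that always $\mathcal E(2)\le L/2$ and $\mathcal E(4)\le0$, and that for nonprincipal terms
$$\mathcal E(2)\le L/2-1,\qquad\mathcal E(4)\le-1/2. \tag{5.2}$$

*The value at $2$.* Count degrees in $H$ with multiplicity. Put $\delta_v=\deg v-2$ for removed vertices, $\delta_v=\deg v-m_v$ on $S$, and $\delta_v=\deg v-1$ elsewhere. Then $\delta_v\ge0$ and $2\mathcal E(2)=L-\sum_v\delta_v$. We check that $\sum_v\delta_v\le1$ forces the term to be principal.

If $H$ has one edge, the term is principal unless that edge is in $F$ and $L\ge3$. In that case $\delta_{\mathsf l}\ge2$.

If $H$ has several edges, every vertex lying on two of them has $\delta_v\ge1$. So there is exactly one such vertex $v$, the graph $H$ is a star, and $\delta_v=1$. This forces exactly two edges, neither in $F$ and at least one of them single. The term is principal.

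*The value at $4$.* Give weight $4$ to each removed vertex, weight $m_v$ to $v\in S$, and weight $2$ to the other vertices. Then $4\mathcal E(4)$ is the total weight minus $2L$.

Suppose that the multiple edges of $G$ form $h$ connected components, and that $k$ vertices of $G$ lie outside them. The weight of such a component is at most twice its total multiplicity. It is smaller by at least $2$ if the component has several edges. Each of the other $k$ vertices has weight at most $2$.

Contract these $h$ components in $H$, and take a spanning tree rooted at the image of $\mathsf l$. The parent edge of a removed vertex lies in $F$. So the uncontracted edges have total multiplicity $2j+(k+h-1)+z$ for an integer $z\ge0$. Therefore
$$4\mathcal E(4)\le2-2h-2z. \tag{5.3}$$
This improves by $2$ if some component has several edges. It also improves by $2$ if $h=0$ and $S\ne\emptyset$: a singleton $S$ has weight $0$, and in a larger $S$ every vertex has weight at most $1$.

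If $z=0$, the contracted graph is a tree. Parent edges of removed vertices have multiplicity two, and all its other edges are single. Children of removed vertices are then removed, so $G$ is connected and $S\ne\emptyset$. This gives $\mathcal E(4)\le0$, and the term is principal if $G$ has at most one multiple edge.

These observations prove the claims about $\mathcal E(4)$, except possibly when $h=0$, $z=1$ and $S=\emptyset$. In that case $\mathsf l$ and $\mathsf r$ are disconnected in $G$. The edges of odd multiplicity in $H$ contain a path from $\mathsf l$ to $\mathsf r$, so some edge of this path is in $F$ and has multiplicity at least three. Since $z=1$, this is the parent edge of a removed vertex and is the only source of excess. Hence $H$ is a tree in which children of removed vertices are removed. But $\mathsf r$ descends from a removed vertex, a contradiction.

By (5.2), nonprincipal terms have exponent at most $(L-1)a_*-1/2$. A principal term has $j=|F|$ and equals $(1+O(1/n))Y_G$. The error has exponent at most $La_*-1<(L-1)a_*-1/2$. This proves the first assertion, with $\hat c_G$ the number of principal terms of shape $G$, weighted by the coefficients of $P$.

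For (4.2), consider one monomial. The $((w,i),(w',i'))$ entry of its coefficient of $a^m$ counts walks from $(w,i)$ to $(w',i')$ in the double tree of Section 2.1. These walks have the prescribed types and cross the central edge, which has type $q$, exactly $m$ times.

Unfold such a walk by creating a new vertex at each step away from the central edge and returning to the parent at each step towards it. The initial descent and the final ascent give paths of single edges. Every other noncentral edge is crossed twice, and we put it in $F$. The result is a principal term with a numbered marked edge. The inverse map sends a vertex of $H$ to the word read from it to the marked edge, together with the number of the end reached. This bijection gives (4.2). ∎

**Proof of Lemma 4.4.** The edgeless principal shape gives the identity matrix, which is negligible. For an edge of type $q$ and multiplicity $m$, write $\psi_e=\psi_e^{<}+\psi_e^{>}$, where
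$$\psi_e^{>}(x)=x^m\mathbf 1_{|x|>T_q}+\kappa_e .$$
If $m\le\alpha_q$, choose the constant $\kappa_e$ so that $\psi_e^<$ is centred. Otherwise put $\kappa_e=0$. By Karamata's theorem, $|\kappa_e|\le T_q^{m-\alpha_q}n^{o(1)}$. On single edges $\psi_e^<=g_q$.

Expand $Y_G$ according to the choice of $f_e\in\{\psi_e^<,\psi_e^>\}$. Call a choice *main* if it uses $\psi^>$ on exactly one edge and that edge is marked. To every other choice apply Lemma 4.1, with
$$\frac1{p_e}=\frac m{\alpha_q}-\zeta\quad\text{for }\psi_e^<,\qquad\frac1{p_e}=\frac m{\alpha_q}+\zeta\quad\text{for }\psi_e^>.$$
For small $\zeta>0$ the centring hypotheses hold, and
$$\|\psi_e^<\|_{p_e}\le n^{(2-\alpha_q\eta)\zeta+o(1)},\qquad\|\psi_e^>\|_{p_e}\le n^{o(1)}. \tag{5.4}$$
On single edges we also have $\|\psi_e^<\|_2\le1$ and $\|\psi_e^>\|_2\le n^{-c_0}$, where $c_0>0$ does not depend on small $\eta,\zeta$.

Let $m$ now denote the multiplicity of the marked edges, so that $(|V|-|G|)/2=1-m/2$. A pair $(E_0,S)$ contributes an exponent at most
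$$1-\frac m2+\sum_{v\in S}\Big(\max_{v\in e\in E_0}\frac{m(e)}{\alpha_{q(e)}}-\frac12\Big)+O(\zeta). \tag{5.5}$$

If $E_0$ contains no marked edge, (5.5) is at most $O(\zeta)$. Indeed, either $m\ge2$ and every summand is negative, or $m=1$, $E_0=\emptyset$ and $S\ne\emptyset$.

Otherwise choose a marked edge $e\in E_0$, of type $q$, with the smallest tail index. Since $m\le m_q$, the expression (5.5) is at most
$$\max(ma_q,0)-(|S|-2)\Big(\frac12-\frac1\alpha\Big)+O(\zeta),\qquad\text{and}\quad\max(ma_q,0)\le\gamma .$$
For small $\zeta$ this is below $\gamma$ unless $|S|=2$, in which case $E_0=\{e\}$. There are then two possibilities.

- If $f_e=\psi_e^<$, then (5.4) gives the exponent $ma_q-\alpha_q\eta\zeta<\gamma$.
- If $f_e=\psi_e^>$, then some other edge also carries $\psi^>$, and that edge is single. The exponent is at most $ma_q+2\zeta-c_0<\gamma$.

So only the main choices matter.

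A main choice differs from $Y_{G,e}$ by $\kappa_en^{-|G|/2}M_G[f]$, where $f_e=1$ and the other edges carry the functions $g_{q'}$. In the expansion of $\mathbb E\|M_G[f]\|_{HS}^2$, the first labelling determines the second up to boundedly many choices, apart from a possible pendant vertex. So this expectation is $O(n^{|V|+1})$. The difference therefore has exponent at most $ma_q-1/2+O(\eta)<\gamma$. ∎

### 5.3 Computation of the limits

**Proof of Lemma 4.5.** If centred functions $f_e$ are put on the edges in the definition of $\xi$ or $Z$, orthogonality bounds the $L^2$ norm by $C\prod_e\|f_e\|_2$. Here we use the Euclidean and Hilbert–Schmidt norms.

Replace $g_q(x_q)$ by $x_q$ truncated at $n^\delta$, centred and normalized to variance one, where $\delta>0$ is small. As all $\alpha_q>2$, this changes $\xi$ and $Z$ by $O(n^{-c})$ in $L^2$. By the Cauchy–Schwarz inequality it suffices to treat these bounded variables.

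Put $k=|w|+|w'|$. Both $\mathbb E\langle\xi_{w,u},\xi_{w',v}\rangle^2$ and $\mathbb E\|Z-\xi_{w,u_i}\xi_{w',u_{i'}}^T\|_{HS}^2$ equal $n^{-k}$ times a sum over four self-avoiding paths, with $2k$ steps in total. The paths start at the *roots*, which are $u,v$ in the first case and $u_1,u_2$ in the second.

In a nonzero summand every edge occurs at least twice, so there are at most $k$ vertices besides the roots. Summands with fewer vertices contribute $O(n^{-1+C\delta})$ in total. In the others, the union of the paths is a forest with one root in each tree, and every edge occurs exactly twice. In such a forest, two paths from the roots to the same vertex coincide.

For the inner product this forces $u=v$ and $w=w'$, and these summands then total $1+O(1/n)$. The first moment is likewise $\mathbf 1_{w=w',u=v}+O(1/n)$. This proves the first bound.

For the second, the two left paths coincide, and so do the two right paths. The left and right paths share no edge, so they form an injective labelling of the shape. Such labellings cancel in $Z-\xi_{w,u_i}\xi_{w',u_{i'}}^T$. This proves the second bound.

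Finally, conditioning an entry to be large replaces its value of $g_q$ by a bounded constant. The summands of $\xi$ or $Z$ that use one of two specified entries have at least one otherwise free label fixed. Their sum has $L^2$ norm $O(n^{-1/2})$, with or without the conditioning. ∎

**Proof of Theorem 3.4.** By (3.3) and Lemmas 4.3 and 4.4,
$$P(X)=\sum_G\hat c_G\sum_{e\text{ marked}}Y_{G,e}+o_{\mathbb P}(B_n).$$
The expected number of large entries is $n^{O(\eta)}$. The probability that two of them share an index is at most $n^{-1+O(\eta)}$.

For each large entry $x^q_{u_1u_2}$ with $u_1<u_2$, take a copy of the span of $\{|w,i\rangle:|w|\le D\}$. Let $\Xi$ be the linear map from the direct sum of these copies to $\mathbb C^n$ that sends $|w,i\rangle$ to $\xi_{w,u_i}$.

Choose $\eta$ small compared with the constant $c$ of Lemma 4.5. Sum the conditional bounds of that lemma over large entries and over disjoint pairs of large entries. This gives $\|\Xi^*\Xi-I\|=o_{\mathbb P}(1)$. It also shows that the norms of all the errors $Z-\xi_{w,u_i}\xi_{w',u_{i'}}^T$ add up to $o_{\mathbb P}(1)$.

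For $m\le m_q$ we have $\max_{u,v}|(X_q)_{uv}|^m=O_{\mathbb P}(B_n)$, and for $m<m_q$ this is $o_{\mathbb P}(B_n)$. Hence (4.2) gives
$$P(X)=\Xi\Big(\bigoplus_{x^q_{uv}\text{ large}}(X_q)_{uv}^{m_q}K_q\Big)\Xi^*+o_{\mathbb P}(B_n).$$
Here $\Xi$ may be replaced by the isometry $\Xi(\Xi^*\Xi)^{-1/2}$. The signs of the entries may be removed by a unitary conjugation.

The points $|(X_q)_{uv}|/b_q$, $u<v$, converge to $(\Gamma_{q,k}^{-1/\alpha_q})_{k\ge1}$, independently over $q$. Those exceeding a fixed $\varepsilon>0$ come from large entries once $n$ is large. Weyl's inequality now gives the convergence of the eigenvalue process. Likewise,
$$\|P(X)\|/B_n\Rightarrow\max_q\theta_q\|K_q\|\,\Gamma_{q,1}^{-m_q/\alpha_q},$$
which has the stated distribution function. ∎

**Proof of Theorem 3.3.** In this proof, call an entry large if it exceeds $n^{9/20}$ in modulus. By (C), the probability that two large entries share an index is $O(n^{3-18/5})$, which tends to zero.

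Replace each large entry by an independent sample of $x_q$ conditioned not to be large. Centre the off-diagonal entries and divide by $\sqrt n$. The resulting matrices $W_q$ satisfy Proposition 2.1 with $\delta=1/20$. They are independent of the positions and values of the large entries. The centring has norm $O(n^{1/2-27/20})$.

Fix $\varepsilon>0$, and let $U_q$ retain the entries of $X_q$ of modulus greater than $\varepsilon$. Since the large entries form a matching, w.h.p.
$$\|X_q-W_q-U_q\|\le\varepsilon+o(1). \tag{5.6}$$
The moduli of the nonzero entries of $U_q$ above the diagonal converge jointly to the finite processes $\Pi_q\cap(\varepsilon,\infty)$.

For every monomial $R$ and fixed $u,v$,
$$R(W)_{uv}\to\tau(R(s))\,\mathbf 1_{u=v}\quad\text{in }L^2. \tag{5.7}$$
To see this, expand the first two moments in walks. An entry of $W_q$ has $k$th absolute moment $o(1/n)$ for $k\ge3$, so only trees with every edge crossed twice contribute. If $u\ne v$, one more label is fixed and the second moment tends to zero. If $u=v$, the two closed walks are edge-disjoint, and the moments tend to $\tau(R(s))$ and its square. By independence and exchangeability, (5.7) holds in probability for all indices $u,v$ of nonzero entries of the $U_q$.

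We now compare unnormalized traces, in the spirit of [18]. Let $P$ be self-adjoint and let $f$ be a polynomial in one variable. Then
$$\operatorname{Tr}\big[f(P(W+U))-f(P(W))\big] \tag{5.8}$$
is a polynomial in the entries of $U$ and in finitely many of the quantities in (5.7). The limits in (5.7) are the matrix elements of $R(s)$ between the roots in a direct sum of copies of $\mathcal H$, one for each nonzero entry of $U$ above the diagonal. So (5.8) converges in law to
$$\sum_q\sum_{a\in\Pi_q,\ a>\varepsilon}\operatorname{Tr}\big[f(P_q(a))-f(P(s))\big]. \tag{5.9}$$

Let $A,A'$ be self-adjoint operators with spectra in $[-M,M]$. Duhamel's formula and Fourier inversion give the trace norm bound
$$\|f(A)-f(A')\|_{\mathrm{tr}}\le C_M\|f\|_{C^3[-M-1,M+1]}\,\|A-A'\|_{\mathrm{tr}}.$$
The rank and the norm of $P(W+U)-P(W)$ are tight. By polynomial approximation, the convergence of (5.8) to (5.9) therefore holds for all smooth $f$.

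If $f$ has compact support in $\mathbb R\setminus\Sigma$, then $f(P(s))=0$, and $f(P(W))=0$ w.h.p. This proves (a) for $P(W+U)$, with each $\Pi_q$ restricted to $(\varepsilon,\infty)$.

For small $a$, the operator $P_q(a)$ has no spectrum in a given compact subset of $\mathbb R\setminus\Sigma$. So on that set the limiting process is finite and does not depend on small $\varepsilon$. By (5.6), $\|P(X)-P(W+U)\|$ is w.h.p. at most $\varepsilon+o(1)$ times a variable that is tight uniformly in $\varepsilon\le1$. Weyl's inequality and $\varepsilon\downarrow0$ give (a).

The argument applies jointly to finitely many polynomials and test functions. For (b), apply it to $P^*P$. The norms are tight, and (a) describes the eigenvalues above $\|P(s)\|^2$. A perturbation of bounded rank does not change the limiting spectral distribution, whose support contains $\|P(s)\|^2$. With (5.6), this gives $\|P(X)\|\ge\|P(s)\|-o_{\mathbb P}(1)$, and (b) follows. ∎
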